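\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\charfn}{\mathbbm{1}}
\newcommand{\cube}{{\mathcal C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zd}{{\Z^d}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[]{Sharp conditions for affine synthesis onto $L^p$ when $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p<1$, we determine when the affine synthesis operator $Sc=\sum_{j>0}\sum_{k\in\Zd}c_{j,k}\psi_{j,k}$ maps $\ell^p$ onto $L^p(\Rd)$, and we find the best constant in the resulting atomic decomposition. When the dilations are the powers of an expanding matrix, $S$ is surjective if and only if the $\psi_{j,k}$ span $L^p$, and this happens if and only if one finite linear combination $g$ of them satisfies
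\[
\int_\Rd (1-|1-g|^p)\,dx>0 .
\]

Every nonzero real $\psi\in L^p\cap L^{1+p}$ gives a surjective operator, for all dilations and lattices. So does every nonzero $\psi\geq 0$ in $L^p\cap L^{(1+p)/2}$. Both exponents are sharp: the corresponding weak spaces contain compactly supported functions whose dyadic systems do not span $L^p$.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{introduction}

The translates and dilates of a function usually span $L^p=L^p(\Rd)$ when $0<p<1$, since the space has no nonzero continuous linear functionals to obstruct them. For the same reason, duality cannot tell us which functions are the exceptions. This paper identifies the exceptions by means of a nonlinear functional.

Fix $p\in(0,1)$ and an invertible real $d\times d$ matrix $b$. Let $a_1,a_2,\ldots$ be invertible real matrices that are \emph{expanding}, meaning $\|a_j^{-1}\|\to0$. A \emph{synthesizer} $\psi\in L^p$ generates the atoms and the \emph{synthesis operator}
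\[
\psi_{j,k}(x)=|\det a_j|^{1/p}\psi(a_jx-bk),\qquad
Sc=\sum_{j>0}\sum_{k\in\Zd}c_{j,k}\psi_{j,k}.
\]
Laugesen \cite[Theorem~4]{L08} proved that $S$ maps $\ell^p=\ell^p(\Z_+\times\Zd)$ onto $L^p$ provided
\begin{equation}\label{old}
\sigma:=\int_\cube|\lambda P\psi(bx)-1|^p\,dx<1\qquad\text{for some $\lambda\in\C$,}
\end{equation}
where $\cube=[0,1)^d$ and $P\psi=|\det b|\sum_k\psi(\cdot-bk)$. He asked whether \eqref{old} can be weakened or removed, and whether the large scales $j\leq0$ would produce further synthesizers \cite[\S4]{L08}.

Our first aim is to replace \eqref{old} by a condition that is necessary as well as sufficient. The condition involves the \emph{gain}
\[
\Gamma(g)=\int_\Rd(1-|1-g|^p)\,dx,
\]
which measures how much smaller the constant function $1$ becomes when $g$ is subtracted from it. Theorem~\ref{main} expresses the best constant in the coefficient estimate for $S$ as a ratio of gain to coefficient size. Theorem~\ref{single} then characterizes the synthesizers that work for all dilations. Theorem~\ref{powers} treats $a_j=a^j$, and shows that large scales contribute nothing.

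Our second aim is to find how singular a real synthesizer may be. Theorems~\ref{real} and~\ref{counter} locate the threshold exactly. For instance, a nonzero real $\psi\in L^p$ is a surjective synthesizer whenever
\[
|\{|\psi|>t\}|=o(t^{-1-p})\qquad\text{as $t\to\infty$,}
\]
and this statement becomes false if $o$ is changed to $O$, even for dyadic dilations and $\psi$ supported in $[0,1]$.

Section~\ref{remarks} relates the results to work on other exponents and on invariant subspaces. Section~\ref{open} says what is left open.

\subsubsection*{Discussion.}
The closest earlier results are those of Laugesen and of Filippov and Oswald \cite{FO95}. The latter authors introduced the condition $\|1-\lambda\psi\|_{L^p[0,1]}<1$, verified it for $\psi\in L^1[0,1]$ with nonzero integral and for nonzero real $\psi\in L^2[0,1]$, and deduced series representations by iterating on step functions. We use that iteration too, and their device of averaging over $\pm\lambda$. The exponent $(1+p)/2$ first appeared in an example of Tachev, for which \eqref{old} fails; see \cite[\S6.6]{L08}.

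The main new step is Lemma~\ref{cluster}. It shows that the gain of any combination of atoms is accounted for by clusters of atoms having comparable size and position. Its proof combines randomly shifted grids with a telescoping sum of the kind familiar from martingale inequalities.

\subsubsection*{Notation.}
Functions and coefficients are complex valued, and $\|\cdot\|_p$ denotes the quasi-norm of either $L^p$ or $\ell^p$. Distances are measured by $\|\cdot\|_p^p$, so that $\|Sc\|_p^p\leq\|\psi\|_p^p\|c\|_p^p$. We call $\|c\|_p^p$ the \emph{cost} of $c$, and we call $c$ \emph{finite} if its support $\spt c$ is finite and nonempty. Put
\[
v_j=|\det a_j|,\qquad x_{j,k}=a_j^{-1}bk .
\]
The supremum of the empty set is $0$.

\subsubsection*{Useful facts.}
Since $|1-|1-z|^p|\leq\min(|z|,|z|^p)$, the gain is defined on both $L^p$ and $L^1$. The triangle inequality gives
\begin{equation}\label{gain1}
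|\Gamma(g)-\Gamma(h)|\leq\|g-h\|_p^p,\qquad|\Gamma(g)|\leq\|g\|_1,
\end{equation}
and, for sets $E$ of finite measure,
\begin{equation}\label{gain2}
\|\charfn_E-g\|_p^p\geq|E|-\Gamma(g),\quad\text{with equality if $g=0$ off $E$.}
\end{equation}
Also $\Gamma(g(A\cdot+y))=|\det A|^{-1}\Gamma(g)$. For $g\in L^p$, dominated convergence shows $\Gamma(tg)=o(t^p)$ as $t\downarrow0$.

\section{\bf Results}
\label{results}

We begin with the general criterion, and then simplify it for the most important dilations. After that come the sharp size conditions on real synthesizers, and the counterexamples.

The \emph{modulus of surjectivity} of $S$ is
\[
\kappa=\inf_{f\neq0}\,\sup\{\|f\|_p^p/\|c\|_p^p:c\in\ell^p,\ Sc=f\}.
\]
A continuous linear surjection between $F$-spaces is open \cite[Corollary~2.12]{R91}. Hence $S$ is surjective exactly when $\kappa>0$, and then $\kappa^{-1/p}$ is the best constant on the right side of the atomic decomposition
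\[
\|\psi\|_p^{-1}\|f\|_p\leq\inf\{\|c\|_p:Sc=f\}\leq\kappa^{-1/p}\|f\|_p,\qquad f\in L^p .
\]

The \emph{yield} of a finite sequence is its gain per unit cost:
\[
\rho(c)=\Gamma(Sc)/\|c\|_p^p .
\]
A finite sequence \emph{lives in} a ball $B$ of radius $r$ if $x_{j,k}\in B$ and $\|a_j^{-1}\|\leq r$ for all $(j,k)\in\spt c$. For $\delta\geq0$ let
\[
\gamma_\delta=\inf_B\,\sup\{\rho(c):\text{$c$ lives in $B$ and $\Gamma(Sc)\geq\delta|B|$}\},
\]
with the infimum taken over all balls. When $\delta=0$ the constraint on $\Gamma(Sc)$ can be omitted, because $\rho(tc)\to0$ as $t\downarrow0$.

Call the dilations \emph{regular} if there are $C_0\geq1$ and $\theta>0$ with
\begin{equation}\label{regular}
\|a_ia_j^{-1}\|\leq C_0(v_i/v_j)^\theta\qquad\text{whenever $v_i\leq v_j$.}
\end{equation}
In one dimension all dilations are regular. So are scalar multiples of orthogonal matrices. So are the powers of an expanding matrix $a$, since $\|a^{-n}\|$ decays geometrically.

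\begin{theorem}[Criterion for synthesis onto $L^p$]\label{main}
Let $\psi\in L^p$, $0<p<1$.
\begin{itemize}
\item[(a)] For all expanding dilations, $\kappa=\sup_{\delta>0}\gamma_\delta$.
\item[(b)] For regular dilations, $\kappa=\gamma_0$. In particular, $S$ is surjective if and only if, for some $\beta>0$, a sequence of yield at least $\beta$ lives in every ball.
\end{itemize}
\end{theorem}

We prove this in Section~\ref{main_proof}. Part (a) is a fairly direct localization of the problem. Part (b) lies deeper, because it allows the gain to be arbitrarily small compared with the volume of the ball.

\vspace{6pt}
The best yield available at a single scale is
\[
\omega=\sup_s\frac{\Gamma\big(\sum_ks_k\psi(\cdot-bk)\big)}{\sum_k|s_k|^p}\geq0,
\]
where $s$ runs over finite sequences on $\Zd$. This number does not depend on the dilations.

\begin{theorem}[Synthesis for all dilations]\label{single}
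Let $\psi\in L^p$, $0<p<1$. Then $\kappa\geq\omega$ for all expanding dilations, with equality if they are regular and $v_{j+1}/v_j\to\infty$. Hence the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is surjective for every expanding sequence $a_j$;
\item[(ii)] $S$ is surjective for $a_j=j!\,I$;
\item[(iii)] some finite combination of the translates $\psi(\cdot-bk)$ has positive gain.
\end{itemize}
If \eqref{old} holds, then $\omega\geq(1-\sigma)|\lambda|^{-p}|\det b|^{1-p}$.
\end{theorem}

The last assertion recovers Laugesen's theorem for $p<1$, including his coefficient bound. See Section~\ref{single_proof} for the proof.

When the dilations are powers of one matrix, neighboring scales can cooperate. In the next theorem the atoms and the yield are defined for all $j\in\Z$, while $S$ and $\kappa$ still refer to $j>0$.

\begin{theorem}[Spanning implies surjectivity]\label{powers}
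Let $\psi\in L^p$, $0<p<1$, and let $a_j=a^j$ be expanding. Then $\kappa=\sup_c\rho(c)$, taken over all finite sequences on $\Z\times\Zd$. The following are equivalent:
\begin{itemize}
\item[(i)] $S$ maps $\ell^p(\Z_+\times\Zd)$ onto $L^p$;
\item[(ii)] the $\psi_{j,k}$, $j\in\Z$, $k\in\Zd$, span a dense subspace of $L^p$;
\item[(iii)] some finite combination of these $\psi_{j,k}$ has positive gain.
\end{itemize}
\end{theorem}

The matrix $a$ is not required to preserve the lattice. The argument is in Section~\ref{powers_proof}.

\begin{quotation}
\noindent{\small\textsc{Example.} Take $d=b=1$ and Tachev's function $\psi(x)=x^{-\beta}\charfn_{[0,1)}$ with $2/(1+p)\leq\beta<1/p$. It violates \eqref{old} by \cite[\S6.6]{L08}, which means $\Gamma(\lambda\psi)\leq0$ for all $\lambda$. Its translates have disjoint supports, so $\omega=0$, and $S$ is not surjective for $a_j=j!$. But $\psi(x)-2^\beta\psi(2x)=x^{-\beta}\charfn_{[1/2,1)}$, and small positive multiples of this function have positive gain. Thus $S$ is surjective for $a_j=2^j$.}
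\end{quotation}

Next we give a sufficient condition that involves only the size of $\psi$.

\begin{theorem}[Real synthesizers]\label{real}
Let $\psi\in L^p\setminus\{0\}$ be real valued, $0<p<1$. Suppose that $\psi$ (or $-\psi$) satisfies
\[
|\{\psi>t\}|=o(t^{-(1+p)/2})\quad\text{and}\quad|\{\psi<-t\}|=o(t^{-1-p})\qquad\text{as $t\to\infty$.}
\]
Then $\Gamma(\lambda\psi)>0$ for some $\lambda\in\R$. Hence $S$ is surjective for all expanding dilations and all $b$.
\end{theorem}

No periodization appears in the hypotheses. The theorem, proved in Section~\ref{real_proof}, contains \cite[Theorem~6]{L08}, where $\psi\in L^1$ and the negative part $\psi_-$ is bounded with compact support. It also lowers the exponent of Filippov and Oswald from $2$ to $1+p$.

Neither tail condition can be relaxed, and the theorem fails for complex $\psi$.

\begin{theorem}[Dyadic systems that do not span]\label{counter}
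Let $0<p<1$ and $a_j=2^jI$. There are nonzero functions $\psi\in L^p$, supported in $b\cube$, of each of the following types:
\begin{itemize}
\item[(a)] $\psi\geq0$ and $|\{\psi>t\}|=O(t^{-(1+p)/2})$,
\item[(b)] $\psi$ is real valued and $|\{|\psi|>t\}|=O(t^{-1-p})$,
\item[(c)] $\psi$ is a complex valued step function,
\end{itemize}
such that
\[
\|\charfn_E-g\|_p\geq\|\charfn_E\|_p
\]
for every set $E$ of finite measure and every finite combination $g$ of the $\psi_{j,k}$, $j\in\Z$, $k\in\Zd$.
\end{theorem}

The constructions occupy Section~\ref{counter_proof}. Theorems~\ref{real} and~\ref{counter} together determine the whole range of admissible exponents $q_+,q_-\geq p$ for the positive and negative parts. Namely, dyadic synthesis is surjective for every nonzero real $\psi\in L^p$ with $\psi_\pm\in L^{q_\pm}$ if and only if
\[
\min(q_+,q_-)\geq\frac{1+p}{2}\qquad\text{and}\qquad\max(q_+,q_-)\geq1+p .
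\]

Finally we apply Theorem~\ref{main} to dilations that grow slowly.

\begin{corollary}[Integer dilations]\label{integer}
Let $d=b=1$, $a_j=j$ and $\psi\in L^p\cap L^1$, $0<p<1$. Then $S$ is surjective if and only if $\widehat\psi$ does not vanish identically on either of the half-lines $(-\infty,0)$ and $(0,\infty)$.
\end{corollary}

This is deduced in Section~\ref{integer_proof}.

\section{\bf Remarks on $p\geq1$, and on invariant subspaces}
\label{remarks}

When $p=1$, synthesis is surjective exactly when $\int\psi\neq0$; see \cite{L08} and the work of Bruna and Terekhin cited there. For $p>1$ the natural domain is a mixed-norm sequence space \cite{BL}. Astashkin and Terekhin \cite{AT} treat symmetric Banach function spaces, using duality.

For $p<1$ it has long been clear that some complex synthesizers must fail, since the Hardy space $H^p(\R)$ is a proper closed subspace of $L^p$ invariant under translations and positive dilations. Aleksandrov \cite{A07a} showed that there is a continuum of maximal translation and dilation invariant subspaces. He also studied when the functions with spectrum in a given open set span $L^p$ \cite{A07b}, a question related to Corollary~\ref{integer}.

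The obstruction in Theorem~\ref{counter}(b) is of another kind. That function is real and integrable, so for $d=b=1$ its integer dilates and their lattice translates do span $L^p$, by Corollary~\ref{integer}.

\section{\bf Open problems}
\label{open}

\subsection*{Remove regularity?}
We have not determined whether $\kappa=\gamma_0$ for dilations that violate \eqref{regular}. Such systems contain long thin atoms that cross each other, and the proof of Lemma~\ref{cluster} cannot order them from coarse to fine. Theorem~\ref{main}(a) and the lower bound $\kappa\geq\omega$ do apply to them.

\subsection*{Find the threshold for other dilations?}
In one dimension, the exponent $1+p$ is sharp for $a_j=2^j$, while $L^1$ suffices for real $\psi$ when $a_j=j$. What is the sharp exponent when $a_j=a^j$ and $a>1$ is not an integer?

\section{\bf Two power weights}
\label{weights}

The exponents $(1+p)/2$ and $1+p$ arise from the functions
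\[
\Phi_1(u)=|1-u|^p-1,\qquad\Phi_2(u)=\tfrac12\big(|1-u|^p+(1+u)^p\big)-1,\qquad u\geq0 .
\]
For $n=1,2$ put $\alpha_n=n(1+p)/2$, so that $p<\alpha_n<n<2\alpha_n$. Define $G_n(0)=0$ and
\[
G_n(s)=s^{\alpha_n}\int_s^\infty\Phi_n(u)u^{-\alpha_n-1}\,du,\qquad s>0 .
\]

\begin{lemma}[Critical exponents]\label{mellin}
$G_n(s)$ lies between two positive multiples of $\min(s^n,s^p)$.
\end{lemma}

\begin{proof}
We first show
\begin{equation}\label{zero}
\int_0^\infty\Phi_n(u)u^{-\alpha_n-1}\,du=0 .
\end{equation}
For $n=1$ we follow \cite[\S6.6]{L08}. Integration by parts turns the integral into a multiple of $\int_0^\infty\operatorname{sgn}(u-1)|1-u|^{p-1}u^{-\alpha_1}\,du$, which changes sign under $u\mapsto1/u$. For $n=2$, differentiation confirms that
\[
\int_s^\infty\Phi_2(u)u^{-2-p}\,du=\frac{(1+s)^{1+p}+(1-s)|1-s|^p-2}{2(1+p)s^{1+p}},
\]
and the numerator is $O(s^2)$ as $s\to0$. (This case reflects the classical fact that $|x|^p$ is harmonic away from $0$ for the symmetric stable process of index $1+p$.)

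Each $\Phi_n$ is negative on $(0,1]$ and increasing on $[1,\infty)$, so it changes sign just once. Hence \eqref{zero} gives $G_n>0$ on $(0,\infty)$. Near $0$, $\Phi_n(u)$ is asymptotic to a negative multiple of $u^n$, and so by \eqref{zero} $G_n(s)$ is asymptotic to a positive multiple of $s^n$. At infinity $G_n(s)\sim s^p/(\alpha_n-p)$.
\end{proof}

\begin{lemma}[Small tails]\label{tails}
Let $p\leq q<\alpha<n$. If $0\leq f\in L^p$ and $|\{f>t\}|=o(t^{-\alpha})$ as $t\to\infty$, then
\[
\int_\Rd\min\big((\e f)^n,(\e f)^q\big)\,dx=o(\e^\alpha)\qquad\text{as $\e\downarrow0$.}
\]
\end{lemma}

\begin{proof}
The function $m(t)=t^\alpha|\{f>t\}|$ tends to $0$ at infinity, and is bounded by Chebyshev's inequality. With $w(t)=\min(t^n,t^q)$, the integral equals $\e^\alpha\int_0^\infty w'(t)t^{-\alpha}m(t/\e)\,dt$. Since $w'(t)t^{-\alpha}$ is integrable, dominated convergence applies.
\end{proof}

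\section{\bf $L^p$ proofs}
\label{proofs}

\subsection{\bf Reduction to Lipschitz synthesizers}\ \label{reduction}

Each of $\kappa$, $\gamma_0$, $\sup_{\delta>0}\gamma_\delta$ and $\omega$ changes by at most $\e=\|\psi-\varphi\|_p^p$ when $\psi$ is replaced by $\varphi$.

Indeed, every yield changes by at most $\e$, by \eqref{gain1}. This handles $\gamma_0$ and $\omega$. A sequence of yield at least $\beta>\e$ retains at least the fraction $1-\e/\beta$ of its gain, which handles $\sup_{\delta>0}\gamma_\delta$.

For $\kappa$ we argue as in \cite[\S6.12]{L08}. Suppose $\e<\beta<\kappa(\varphi)$. Each $f$ equals $S_\varphi c$ for some $c$ with $\beta\|c\|_p^p\leq\|f\|_p^p$, and then $\|f-S_\psi c\|_p^p\leq(\e/\beta)\|f\|_p^p$. Iterating on the remainder represents $f$ by $S_\psi$ at total cost at most $\|f\|_p^p/(\beta-\e)$. Thus $\kappa(\psi)\geq\kappa(\varphi)-\e$, and the roles of $\psi$ and $\varphi$ can be exchanged.

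Inequalities among these four quantities therefore pass to limits in $L^p$. So in Sections~\ref{clusters}--\ref{single_proof} we assume that $\psi$ is Lipschitz and vanishes for $|x|>R$, where $R\geq1$. Then $\psi_{j,k}$ vanishes outside the ellipsoid
\[
E_{j,k}=x_{j,k}+a_j^{-1}\{|x|\leq R\}.
\]

\subsection{\bf Clusters}\ \label{clusters}

Let $L\geq1$. A finite sequence $c$ is an \emph{$L$-cluster} if there are an invertible matrix $A$ and a point $y$ such that
\[
\|a_jA^{-1}\|\leq L,\quad\|Aa_j^{-1}\|\leq L,\quad|A(x_{j,k}-y)|\leq L\qquad\text{for all $(j,k)\in\spt c$.}
\]

\begin{lemma}[Extracting a cluster]\label{cluster}
Assume the dilations are regular. For each $\e>0$ there is an $L$ such that every finite $c$ satisfies $\rho(c)\leq\beta+\e$, where $\beta$ is the supremum of the yields of the $L$-clusters supported in $\spt c$.
\end{lemma}

\begin{proof}
We will choose a large integer $N$ and then a large number $M$, both independent of $c$. Note $\beta\geq0$, since a single entry is a cluster and can be scaled toward $0$.

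[Step 1: gaps between scales.] Assign to $j$ the level $\lfloor\log_Mv_j\rfloor$. Some residue class $n_0$ modulo $N$ of levels carries cost at most $\|c\|_p^p/N$. Delete those entries. For $m\in\Z$, let block $m$ consist of the remaining scales of $c$ whose levels lie strictly between $n_0+mN$ and $n_0+(m+1)N$. If $i$ is in block $m'$ and $j$ is in block $m>m'$, then $v_j/v_i\geq M^{m-m'}$. Within a block, $v_j/v_i\leq M^N$.

In each nonempty block $m$, let $A_m$ be a dilation whose determinant has least absolute value. For $j$ in that block, \eqref{regular} and the inequality $\|T^{-1}\|\leq\|T\|^{d-1}/|\det T|$ give
\begin{equation}\label{block}
\|A_ma_j^{-1}\|\leq C_0,\qquad\|a_jA_m^{-1}\|\leq C_0^{d-1}M^N .
\end{equation}

[Step 2: gaps in space.] For block $m$, tile $\Rd$ by the cells $D=A_m^{-1}(t+N(l+\cube))$, $l\in\Zd$, with $t$ uniformly distributed in $N\cube$. The set $A_mE_{j,k}$ lies in a ball of radius $C_0R$. Hence $E_{j,k}$ fails to lie in a single cell with probability at most $2dC_0R/N$. Fix a $t$ for which the offending entries carry at most this fraction of the cost of the block, and delete them.

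Let $c'$ be what is left of $c$. By \eqref{gain1},
\begin{equation}\label{deleted}
\Gamma(Sc)\leq\Gamma(Sc')+\|\psi\|_p^p\,\frac{1+2dC_0R}{N}\,\|c\|_p^p .
\end{equation}
For a cell $D$ of block $m$, let $c^D$ consist of the entries of $c'$ in that block with $E_{j,k}\subset D$. Pick a point $y_D\in D$. By \eqref{block}, $c^D$ is zero or an $L$-cluster, where $L=C_0^dM^N+N\sqrt d$.

[Step 3: telescoping.] Let $g_m$ be the part of $Sc'$ coming from block $m$, and let $F_m=1-\sum_{m'<m}g_{m'}$. Then
\[
\Gamma(Sc')=\sum_m\int_\Rd(|F_m|^p-|F_m-g_m|^p)\,dx,
\]
summed over the nonempty blocks. Take a cell $D$ of block $m$ and put $z=F_m(y_D)$. Since $g_m\charfn_D=Sc^D$, we have
\begin{align*}
\int_D(|F_m|^p-|F_m-g_m|^p)\,dx
&\leq\int_\Rd(|z|^p-|z-Sc^D|^p)\,dx+2\int_D|F_m-z|^p\,dx\\
&\leq\beta\|c^D\|_p^p+2\int_D|F_m-F_m(y_D)|^p\,dx .
\end{align*}
The last step holds because the first integral equals $|z|^p\Gamma(Sc^D/z)$ if $z\neq0$, and is nonpositive if $z=0$.

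[Step 4: the error.] Let $i$ be in block $m'<m$. For $x\in D$, regularity gives
\[
|a_i(x-y_D)|\leq C_0N\sqrt d\,M^{-\theta(m-m')},
\]
which is at most $1$ once $M$ is large. Then $\psi_{i,k}(x)-\psi_{i,k}(y_D)$ vanishes unless $|a_ix-bk|\leq R+1$. Summing over the cells of block $m$ and using the Lipschitz bound, we get
\[
\sum_D\int_D|\psi_{i,k}-\psi_{i,k}(y_D)|^p\,dx\leq CN^pM^{-\theta p(m-m')},
\]
with $C$ independent of $M$, $N$ and $c$. Multiply by $|c'_{i,k}|^p$, and sum over $m>m'$ and over $(i,k)$. Step 3 now gives
\[
\Gamma(Sc')\leq\Big(\beta+2CN^p\sum_{n\geq1}M^{-\theta pn}\Big)\|c\|_p^p .
\]
In view of \eqref{deleted}, it remains to take $N$ large and then $M$ large.
\end{proof}

The next lemma does not need regularity.

\begin{lemma}[Copying a cluster]\label{copy}
Fix $L\geq1$ and $\beta>0$. If an $L$-cluster of yield at least $\beta$ lives in every ball, then $\kappa\geq\beta$.
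\end{lemma}

\begin{proof}
Fix $\e\in(0,\beta/2)$. Let $Q$ be a cube of side $\ell$ and center $x_0$. Choose an $L$-cluster $c$ with $\rho(c)\geq\beta$ that lives in $B(x_0,r)$, where $r$ is small compared with $\ell$. Let $A$ and $y$ be as in the definition of a cluster, and put $v=|\det A|$. The constants $\delta_1,\delta_2,n,q$ below do not depend on $Q$, $r$ or $c$.

We have $\|A^{-1}\|\leq Lr$, and $Sc$ vanishes outside
\[
E=y+A^{-1}\{|u|\leq R_1\},\qquad R_1=L(R+1).
\]
For small $r$, the set $E$ lies in $B(x_0,\ell/4)$.

[Step 1: the cost is not too small.] By \eqref{gain1} and $\|c\|_1\leq\|c\|_p$,
\[
\beta\|c\|_p^p\leq\|Sc\|_1\leq(L^dv)^{1/p-1}\|\psi\|_1\|c\|_p .
\]
Since $p<1$, it follows that $\|c\|_p^p\geq\delta_1/v$ for a constant $\delta_1>0$.

[Step 2: boundedly many atoms suffice.] Under the $L^p$-isometry $F\mapsto v^{1/p}F(A(\cdot-y))$, the atoms of $c$ are images of members of the compact set
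\[
\{|\det T|^{1/p}\psi(T(\cdot-t)):\|T\|,\|T^{-1}\|,|t|\leq L\}.
\]
Partition this set into $n$ pieces of diameter at most $\e$. Among the atoms of $c$ that belong to one piece, select one, and move all their coefficients onto it. This produces a sequence $c'$ with at most $n$ nonzero entries, such that
\[
\|c'\|_p^p\leq\|c\|_p^p,\qquad\|Sc'-Sc\|_p^p\leq\e\|c\|_p^p .
\]

[Step 3: many translations are almost admissible.] Choose $\eta>0$ so that $\|\psi(\cdot-h)-\psi\|_p^p\leq\e$ for $|h|\leq\eta$. Partition the torus $\Rd/b\Zd$ into $q$ sets of diameter at most $\eta$. For small $r$, the lattice $\Lambda=3R_1A^{-1}\Zd$ has at least $\delta_2v|Q|$ points in $B(0,\ell/8)$.

Color each such point $z$ by the list of the sets that contain $a_jz$, as $j$ runs over the scales of $c'$. There are at most $q^n$ colors. Take the largest color class and subtract one of its elements from it. We obtain a set $Z\subset\Lambda\cap B(0,\ell/4)$ with
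\[
\#Z\geq q^{-n}\delta_2v|Q|,
\]
such that $a_jz$ is within $\eta$ of $b\Zd$ for all $z\in Z$ and all scales $j$ of $c'$. For these $z$ and $j$, the function $\psi_{j,k}(\cdot-z)$ is within distance $\e$ of another atom at scale $j$. So there are sequences $c^z$ with
\[
\|c^z\|_p^p\leq\|c\|_p^p,\qquad\|Sc^z-(Sc)(\cdot-z)\|_p^p\leq2\e\|c\|_p^p .
\]

[Step 4: conclusion.] The sets $E+z$, $z\in Z$, are disjoint and lie in $Q$. Hence by \eqref{gain2} the sum $\tilde c=\sum_{z\in Z}c^z$ satisfies
\[
|Q|-\|\charfn_Q-S\tilde c\|_p^p\geq\#Z\,\big(\Gamma(Sc)-2\e\|c\|_p^p\big)\geq(\beta-2\e)\,\#Z\,\|c\|_p^p .
\]
The right side is at least $(\beta-2\e)\|\tilde c\|_p^p$. By Steps 1 and 3 it is also at least $(\beta-2\e)q^{-n}\delta_1\delta_2|Q|$. Proposition~\ref{iterate} in the Appendix gives $\kappa\geq\beta-2\e$.
\end{proof}

\subsection{\bf Proof of Theorem~\ref{main} --- the criterion}\ \label{main_proof}

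[Upper bound for $\kappa$.] Suppose $0<\beta<\kappa$ and $0<\e<1/2$. Given a ball $B=B(x_0,2r)$, let $Q$ be a cube centered at $x_0$ with diameter $r$. Then $|Q|=2\delta|B|$, where $\delta>0$ depends only on $d$. Choose an integer $N$ with $\|\psi\|_p^p/(\beta N)<\e/2$. Then choose $J$ so that $2R\|a_j^{-1}\|<r/N$ for all $j>J$.

Divide $Q$ into $q$ congruent cubes. Represent the indicator function of each at cost at most $|Q|/(q\beta)$, and add. We get $c\in\ell^p$ with
\[
Sc=\charfn_Q,\qquad\beta\|c\|_p^p\leq|Q|,\qquad\|c\|_1\leq q\,\big(|Q|/(q\beta)\big)^{1/p}.
\]
The last bound tends to $0$ as $q\to\infty$. So the part $h$ of $Sc$ coming from the scales $j\leq J$ has $\|h\|_\infty\to0$.

An ellipsoid $E_{j,k}$ with $j>J$ meets at most one of the $N$ spheres $|x-x_0|=r+nr/N$, $0\leq n<N$. For one of these spheres, the entries with $j>J$ whose ellipsoids meet it have cost at most $\|c\|_p^p/N$. Let $h_1$ be their contribution to $Sc$, and let $D$ be the open ball bounded by this sphere. Thus $Q\subset D\subset B$. Keep only the entries of $c$ with $j>J$ and $E_{j,k}\subset D$, and call the result $c'$. Then $Sc'=\charfn_Q-\charfn_D(h+h_1)$, so that
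\[
\Gamma(Sc')\geq|Q|-|B|\,\|h\|_\infty^p-\tfrac\e2|Q|>(1-\e)|Q|
\]
for large $q$. The strict inequality persists for some finite truncation of $c'$. That truncation lives in $B$, has gain at least $\delta|B|$, and has yield at least $(1-\e)\beta$. We conclude that
\[
\kappa\leq\gamma_\delta\leq\gamma_0 .
\]

[Part (a).] Suppose $\delta>0$ and $0<\beta<\gamma_\delta$. Given a cube $Q$ of side $\ell$, let $B$ be the concentric ball of radius $\ell/(4R)$. Some $c$ living in $B$ has $\Gamma(Sc)\geq\max(\beta\|c\|_p^p,\delta|B|)$. Since $Sc$ vanishes off $Q$, this gain equals $|Q|-\|\charfn_Q-Sc\|_p^p$. The ratio $|B|/|Q|$ is constant, so Proposition~\ref{iterate} gives $\kappa\geq\beta$.

[Part (b).] Suppose $0<2\e<\gamma_0$. In each ball lives a sequence of yield greater than $\gamma_0-\e$. By Lemma~\ref{cluster}, an $L$-cluster of yield greater than $\gamma_0-2\e$ lives there too, with $L$ independent of the ball. Lemma~\ref{copy} gives $\kappa\geq\gamma_0-2\e$.

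\subsection{\bf Proof of Theorem~\ref{single} --- all dilations}\ \label{single_proof}

Take a finite sequence $s$ on $\Zd$. Putting $c_{j,k+k_0}=v_j^{-1/p}s_k$ at one scale $j$ gives a sequence whose yield is the quotient in the definition of $\omega$. It is an $L$-cluster with $L$ depending only on $s$ and $b$. It lives in any prescribed ball, for large $j$ and suitable $k_0$. So $\kappa\geq\omega$ by Lemma~\ref{copy}.

Now let the dilations be regular with $v_{j+1}/v_j\to\infty$. Given $\e$, take $L$ from Lemma~\ref{cluster}. Any two scales of an $L$-cluster satisfy $v_i/v_j\leq L^{2d}$, and a sequence living in a small ball uses only large $j$. Hence an $L$-cluster living in a small enough ball uses just one scale, and has yield at most $\omega$. Therefore $\kappa=\gamma_0\leq\omega+\e$. The equivalence of (i)--(iii) follows.

For the last assertion, fix $\lambda\neq0$. The number $\sigma$ depends continuously on $\psi\in L^p$, so the reduction in Section~\ref{reduction} still applies. The functions
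\[
g_N=\lambda|\det b|\sum_{k\in\{0,\ldots,N-1\}^d}\psi(\cdot-bk)
\]
are uniformly bounded, and $g_N$ agrees with $\lambda\charfn_{Nb\cube}P\psi$ outside a set of measure $O(N^{d-1})$. Thus $\Gamma(g_N)=N^d|\det b|(1-\sigma)+O(N^{d-1})$, while the cost is $N^d|\lambda|^p|\det b|^p$. Let $N\to\infty$.

\subsection{\bf Proof of Theorem~\ref{powers} --- powers of a matrix}\ \label{powers_proof}

Theorem~\ref{main} gives $\kappa=\gamma_0\leq\sup_c\rho(c)$. For the reverse inequality, take a finite $c$ on $\Z\times\Zd$ and put $g=\sum c_{j,k}\psi_{j,k}$. Given $\e>0$, choose $\eta$ so that $\|\psi(\cdot-h)-\psi\|_p^p\leq\e$ for $|h|\leq\eta$. Let $Y$ be the set of $y\in\Rd$ such that $a^jy$ is within $\eta$ of $b\Zd$ for every scale $j$ of $c$.

The image of $\Rd$ under $y\mapsto(a^jy\bmod b\Zd)_j$ lies in a compact torus, so it contains a finite $\eta$-dense subset of itself. Hence finitely many translates of $Y$ cover $\Rd$.

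Let $B$ be a ball with center $x_0$. For each $n$, pick $y\in Y$ with $|y-a^nx_0|$ bounded independently of $n$. Write $a^jy=bk_j+h_j$ with $k_j\in\Zd$ and $|h_j|\leq\eta$, and define
\[
c'_{j+n,k+k_j}=|\det a|^{-n/p}c_{j,k}.
\]
Then $\|Sc'-g(a^n\cdot-y)\|_p^p\leq\e\|c'\|_p^p$, and so $\rho(c')\geq\rho(c)-\e$. The centers of the atoms of $c'$ are $a^{-n}(y+a^{-j}(bk-h_j))$, and they tend to $x_0$. So for large $n$ the sequence $c'$ uses only positive scales and lives in $B$. This proves $\gamma_0\geq\rho(c)$.

The formula for $\kappa$ shows (iii) implies (i). Clearly (i) implies (ii). Lastly, (ii) implies (iii) by \eqref{gain2} with $E=\cube$.

\subsection{\bf Proof of Theorem~\ref{real} --- real synthesizers}\ \label{real_proof}

For $0\leq f\in L^p$, the bound $|\Phi_n(u)|\leq u^p$ justifies Fubini's theorem in the identity
\begin{equation}\label{H}
H_n(\e,f):=\int_\e^\infty\Big(\int_\Rd\Phi_n(\lambda f)\,dx\Big)\frac{d\lambda}{\lambda^{\alpha_n+1}}=\e^{-\alpha_n}\int_\Rd G_n(\e f)\,dx .
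\end{equation}
By Lemmas~\ref{mellin} and~\ref{tails}, $H_n(\e,f)\to0$ as $\e\downarrow0$ whenever $|\{f>t\}|=o(t^{-\alpha_n})$.

Suppose, for a contradiction, that $\Gamma(\lambda\psi)\leq0$ for all real $\lambda$.

[Step 1: $\psi$ is integrable.] The hypotheses give $\psi_-\in L^1$. For $\lambda>0$,
\[
0\leq-\Gamma(\lambda\psi)\leq\int_\Rd\Phi_1(\lambda\psi_+)\,dx+p\lambda\|\psi_-\|_1 .
\]
Integrate against $\lambda^{-\alpha_1-1}\,d\lambda$ over $(\e,\delta)$ and let $\e\downarrow0$. We find $H_1(\delta,\psi_+)\leq C\delta^{1-\alpha_1}$. By \eqref{H} and Lemma~\ref{mellin}, this says that
\[
\delta^{-1}\int_\Rd\min\big(\delta\psi_+,(\delta\psi_+)^p\big)\,dx
\]
is bounded as $\delta\downarrow0$. Fatou's lemma gives $\psi_+\in L^1$.

[Step 2: the integral vanishes.] By dominated convergence, $\Gamma(\lambda\psi)/\lambda\to p\int\psi$ as $\lambda\to0$ from either side. Hence $\int\psi=0$.

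[Step 3: both tails are small.] Let $\chi(t)=|1-t|^p-1+pt$. For $t\geq0$ we have $\chi(t)\leq C\min(t^2,t)$, while $\chi(-t)$ decreases strictly from $0$. By Step 2, for $\lambda>0$,
\[
0\leq-\Gamma(-\lambda\psi)=\int_\Rd\chi(-\lambda\psi_+)\,dx+\int_\Rd\chi(\lambda\psi_-)\,dx .
\]
So by Lemma~\ref{tails} with $q=1$,
\[
|\chi(-1)|\,|\{\psi>1/\lambda\}|\leq C\int_\Rd\min\big((\lambda\psi_-)^2,\lambda\psi_-\big)\,dx=o(\lambda^{1+p})
\]
as $\lambda\downarrow0$. Thus $|\{|\psi|>t\}|=o(t^{-1-p})$.

[Step 4: contradiction.] For all $\lambda>0$,
\[
\int_\Rd\Phi_2(\lambda|\psi|)\,dx=-\tfrac12\big(\Gamma(\lambda\psi)+\Gamma(-\lambda\psi)\big)\geq0 .
\]
Hence $H_2(\e,|\psi|)\geq H_2(1,|\psi|)$ for $\e<1$, and $H_2(1,|\psi|)>0$ by Lemma~\ref{mellin}. But Step 3 shows $H_2(\e,|\psi|)\to0$.

Therefore some $\Gamma(\lambda\psi)$ is positive, and surjectivity follows from Theorem~\ref{single}.

\subsection{\bf Proof of Theorem~\ref{counter} --- counterexamples}\ \label{counter_proof}

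We first arrange that different scales cannot cooperate, by using a marker word as in symbolic dynamics. Take $d=b=1$ for now.

[Step 1: the intervals.] If the integer $m\geq1$ has binary expansion $1e_1\ldots e_l$, form the word
\[
w_m=110\;e_10\;e_20\cdots e_l0\;11 .
\]
Let $I_m\subset[3/4,1)$ be the dyadic interval of points whose binary expansion begins with $w_m$. Its length is $2^{-2l-5}\approx m^{-2}$. The pattern $11$ occurs in $w_m$ only at the two ends. In particular no $w_m$ is a prefix of another, so the $I_m$ are disjoint.

Let $\psi$ be constant on each $I_m$ and zero elsewhere. We claim that
\begin{equation}\label{nested}
\text{$\psi_{j',k'}$ is constant on $\{\psi_{j,k}\neq0\}$ whenever $j'\leq j$ and $(j',k')\neq(j,k)$.}
\end{equation}
For $j'=j$ the supports are disjoint. Otherwise we may rescale to $j'=k'=0$ and $j\geq1$. The set $\{\psi_{j,k}\neq0\}$ lies in $J=2^{-j}(k+[3/4,1))$. Either $J$ misses $[0,1)$, or $J$ is the dyadic interval of a word $u11$ with $u$ of length $j$. That word is not a proper prefix of any $w_m$. So $J$ is contained in some $I_m$ or misses all of them, which proves \eqref{nested}.

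For general $d$ and $b$, use the function whose value at $by$ is $\psi(y_1)\charfn_\cube(y)$. It also satisfies \eqref{nested}, since dyadic cubes are nested or disjoint. Its gains and distribution function are those of $\psi$ multiplied by $|\det b|$.

[Step 2: reduction to one atom.] Suppose, in addition, that
\begin{equation}\label{nogain}
\Gamma(\lambda\psi)\leq0\qquad\text{for all $\lambda\in\C$.}
\end{equation}
By scaling, $\int(|z|^p-|z-\lambda\psi_{j,k}|^p)\,dx\leq0$ for all $z,\lambda\in\C$. Write a finite combination of atoms as $g=g'+\lambda\psi_{j,k}$, where $\psi_{j,k}$ does not occur in $g'$ and $j$ is maximal. By \eqref{nested}, $1-g'$ equals a constant $z$ on $\{\psi_{j,k}\neq0\}$. Hence $\Gamma(g)\leq\Gamma(g')$. Induction gives $\Gamma(g)\leq0$, and then \eqref{gain2} gives the inequality in the theorem. It remains to choose values on the $I_m$ so that \eqref{nogain} holds.

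[Step 3: types (a) and (b).] Let $n=1$ for (a) and $n=2$ for (b), and write $\alpha=\alpha_n$. The intervals $I_{2m}$ and $I_{2m+1}$ have equal length. Put
\[
\mu_m=2|I_{2m}|\approx m^{-2},\qquad\tau_m=\sum_{i\geq m}\mu_i\approx m^{-1},
\]
so that $\mu_m\leq C\tau_{m+1}^2$. Fix a large $M$. For $m\geq M$ define
\[
\psi=\tau_m^{-1/\alpha}\ \text{ on $I_{2m}$,}\qquad\psi=(-1)^{n-1}\tau_m^{-1/\alpha}\ \text{ on $I_{2m+1}$,}
\]
and let $\psi=0$ elsewhere. Then $|\{|\psi|>t\}|\leq t^{-\alpha}$, and $\psi\in L^p$ because $\alpha>p$.

As $\psi$ is real, $\Gamma(\lambda\psi)\leq\Gamma((\operatorname{Re}\lambda)\psi)$. Negative $\lambda$ are trivial when $n=1$, and are equivalent to positive $\lambda$ when $n=2$. So take $\lambda>0$, and put
\[
F(\tau)=\Phi_n(\lambda\tau^{-1/\alpha}),\qquad T=\tau_M,\qquad s=\lambda T^{-1/\alpha}.
\]
Then $-\Gamma(\lambda\psi)=\sum_{m\geq M}\mu_mF(\tau_m)$. This is a Riemann sum for
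\[
\int_0^TF(\tau)\,d\tau=\alpha T\,G_n(s),
\]
where we have substituted $u=\lambda\tau^{-1/\alpha}$. The function $F$ is locally absolutely continuous, so the error of the Riemann sum is at most
\[
\sum_{m\geq M}\mu_m\int_{\tau_{m+1}}^{\tau_m}|F'|\,d\tau\leq C\int_0^T\tau^2|F'|\,d\tau=CT^2s^{2\alpha}\int_s^\infty u^{-2\alpha}|\Phi_n'(u)|\,du .
\]
Now $\Phi_n'(u)$ is $O(u^{n-1})$ near $0$, integrable near $1$, and $O(u^{p-1})$ near infinity. Since $2\alpha>n$, the error is at most $C'T^2\min(s^n,s^p)$, with $C'$ independent of $\lambda$ and $M$. By Lemma~\ref{mellin}, the main term is at least a positive constant times $T\min(s^n,s^p)$. Taking $M$ large makes $T$ small, and then \eqref{nogain} holds.

[Step 4: type (c).] Let $N$ be a large power of $2$ and $\zeta=e^{2\pi i/N}$. Put $\psi=\zeta^l$ on $I_{N+l}$ for $0\leq l<N$, and $\psi=0$ elsewhere. These intervals have equal length, so \eqref{nogain} says that
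\[
W(\lambda):=\frac1N\sum_{l=0}^{N-1}|1-\lambda\zeta^l|^p\geq1 .
\]
Because $W(\lambda)=|\lambda|^pW(1/\lambda)$, we may assume $|\lambda|\leq1$. The series $(1-z)^{p/2}=\sum f_mz^m$ converges absolutely on the closed disk, with $f_0=1$ and $f_1=-p/2$. Let $\e_N=\sum_{m\geq N}|f_m|$, which tends to $0$. Apply Parseval's identity on $\Z/N\Z$ and keep two terms:
\[
W(\lambda)=\sum_{l=0}^{N-1}\Big|\sum_{m\equiv l\bmod N}f_m\lambda^m\Big|^2\geq1-2\e_N|\lambda|^2+(p/2-\e_N)^2|\lambda|^2 .
\]
The right side is at least $1$ when $N$ is large.

\subsection{\bf Proof of Corollary~\ref{integer} --- integer dilations}\ \label{integer_proof}

[Sufficiency.] Let $V$ be the span of the functions $\psi(r\cdot-t)$, $r>0$, $t\in\R$. Their Fourier transforms have no common zero except possibly $0$. We use the following form of Wiener's theorem \cite[\S7.2]{R62}: a closed translation invariant subspace of $L^1$ contains every $h\in L^1$ for which $\widehat h$ has compact support disjoint from the common zero set. So the $L^1$-closure of $V$ contains a nonzero real Schwartz function. Some multiple of that function has positive gain, by Theorem~\ref{real}.

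The gain is continuous on $L^1$, by dominated convergence along subsequences and the bound $|1-|1-z|^p|\leq|z|$. Hence some finite sum $g=\sum_i\lambda_i\psi(r_i\cdot-t_i)$ has $\Gamma(g)>0$.

Given an interval $B$, choose an irrational $y$ in its interior, and let $\eta>0$. The integers $j$ for which $jy+t_i$ is within $\eta$ of $\Z$ have bounded gaps. So for large $N$ there are integers $j_i=Nr_i+O(1)$ and $k_i$ with $|k_i-j_iy-t_i|<\eta$. The coefficient sequence of $g_N=\sum_i\lambda_i\psi(j_i\cdot-k_i)$ lives in $B$ for large $N$, and its cost is at most $\sum_i|\lambda_i|^p/j_i$. Moreover $g_N(y+\cdot/N)$ is as close as we like to $g$ in $L^p$, when $\eta$ is small and $N$ is large. Therefore
\[
\gamma_0\geq\Gamma(g)\Big/\sum_i|\lambda_i|^pr_i^{-1}>0,
\]
and Theorem~\ref{main}(b) applies.

[Necessity.] Suppose $\widehat\psi=0$ on $(-\infty,0)$; the other case follows by conjugation. Each $g\in V$ then lies in the Hardy space $H^1$ of the upper half-plane. Since $\widehat g$ is bounded and continuous with $\widehat g(0)=0$, we have
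\[
g(iy)=\int_0^\infty\widehat g(\xi)e^{-2\pi y\xi}\,d\xi=o(1/y)\qquad\text{as $y\to\infty$.}
\]
The subharmonic function $|1-g|^p$ is dominated by the Poisson integral of its boundary values, so
\[
\pi y\big(|1-g(iy)|^p-1\big)\leq\int_\R(|1-g(x)|^p-1)\frac{y^2}{x^2+y^2}\,dx .
\]
Letting $y\to\infty$ gives $\Gamma(g)\leq0$. By \eqref{gain2}, the span of the atoms is not dense.

\appendix

\section{\bf Iteration from cubes}
\label{appendix}

The following is the iteration of Filippov and Oswald \cite{FO95} and of \cite[Appendix~A]{L08}. We let the costs telescope, so that the constant $\delta$ does not enter the conclusion.

\begin{proposition}\label{iterate}
Let $\beta>0$ and $0<\delta<1$. Suppose that for each cube $Q$ some $c\in\ell^p$ satisfies
\[
|Q|-\|\charfn_Q-Sc\|_p^p\geq\max(\beta\|c\|_p^p,\delta|Q|).
\]
Then $\kappa\geq\beta$.
\end{proposition}

\begin{proof}
Let $h=\sum z_m\charfn_{Q_m}$ be a finite sum over disjoint cubes, and let $c^m$ be the sequence provided for $Q_m$. By the triangle inequality, $c=\sum z_mc^m$ satisfies
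\[
\|h\|_p^p-\|h-Sc\|_p^p\geq\max(\beta\|c\|_p^p,\delta\|h\|_p^p).
\]
Such functions $h$ are dense. So for each $f\in L^p$ and $\eta>0$ there is a $c$ with
\[
\|f\|_p^p-\|f-Sc\|_p^p\geq\max(\beta\|c\|_p^p,\delta\|f\|_p^p)-\eta .
\]
Starting from $f_0=f$, apply this to $f_{n-1}$ with error $2^{-n}\eta$ to get $c^{(n)}$, and set $f_n=f_{n-1}-Sc^{(n)}$. Then $\|f_n\|_p^p\leq(1-\delta)\|f_{n-1}\|_p^p+2^{-n}\eta$, so $f_n\to0$. Telescoping gives $\beta\sum_n\|c^{(n)}\|_p^p\leq\|f\|_p^p+\eta$. Hence $c=\sum_nc^{(n)}$ converges in $\ell^p$, with $Sc=f$ and $\beta\|c\|_p^p\leq\|f\|_p^p+\eta$. Since $\eta$ is arbitrary, $\kappa\geq\beta$.
\end{proof}

\end{document}
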